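# Uniqueness and undamped relaxation for a degenerate Navier–Stokes model of swarming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional swarming model of Chaudhuri, Choi, Tse and Zatorska, with degenerate viscosity, nonlocal interaction and alignment. We prove that weak solutions exist and are unique, for large data with arbitrary vacuum and with no relation between the two kernels. We then prove uniform-in-time bounds and convergence to equilibrium without linear damping and without a positive lower bound on the communication weight. If the potential is uniformly convex away from the origin, every weak solution converges exponentially to a compactly supported flock. The rate is independent of the data, and viscosity may be the only source of dissipation.

## 1. Introduction

Let $\gamma>1$ and $\tau\ge0$. On $\mathbb R$, with total mass one, consider

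$$
\begin{aligned}
&\partial_t\rho+\partial_x(\rho u)=0,\\
&\partial_t(\rho u)+\partial_x(\rho u^2+\rho^\gamma)=\partial_x(\gamma\rho^\gamma\partial_xu)-\rho\,W'*\rho+\rho[\phi*,u]\rho-\tau\rho u,
\end{aligned}\tag{1.1}
$$

where $[\phi*,u]\rho=\phi*(\rho u)-u\,\phi*\rho$.

### 1.1. Previous results

The best results known to us for (1.1) are those of Chaudhuri, Choi, Tse and Zatorska [1]. They assume that $W=-|x|+\widetilde W$ is bounded below, that $-c\phi\le\widetilde W''\le C$ away from $0$, and that $\phi\in L^{\gamma/(\gamma-1)}_{\rm loc}$ is bounded at infinity. Their data have moments of order $2+\kappa$, with $\kappa>0$, in position and velocity. Their theorems give:

- existence of a global weak solution;
- if $\tau>0$ or $\inf\phi>0$, a uniform-in-time modulated energy bound, and decay without a rate of the kinetic energy and of the force;
- if in addition $W$ is bounded and Lipschitz, or an a priori bound is assumed, convergence of the density along a subsequence.

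Section 8 records two qualifications that these long-time statements need.

For the local degenerate system, Haspot [2] proved weak–strong uniqueness. Convergence to equilibrium with linear damping is known for the Euler system [3] and for constant viscosity [4]. Carrillo, Choi, Koo and Tse [5] obtained rates for classical solutions of the pressureless system, where alignment produces the decay. We know of no earlier uniqueness theorem in the weak class of [1], and of no convergence rate for (1.1).

### 1.2. Setting

Throughout we assume:

**(H)** $W$ is even and continuous, and $W''=\nu_1+\nu_2$, with $\nu_1$ a finite signed measure and $\nu_2\in L^\infty(\mathbb R)$. The weight $\phi\in L^1(\mathbb R)+L^\infty(\mathbb R)$ is even and nonnegative.

The kernels of [1] satisfy (H). We use the odd representative of $W'\in BV_{\rm loc}$ given by the mean of its one-sided limits.

Let $\mathcal R$ be the set of probability densities with $\partial_x\rho^{\gamma-1/2}\in L^2$, and let $\mathcal R_2$ consist of those with finite second moment. A density in $\mathcal R$ is continuous and vanishes at infinity. It satisfies

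$$\partial_x\rho^\gamma=\rho\xi,\qquad \sqrt\rho\,\xi=\tfrac{2\gamma}{2\gamma-1}\partial_x\rho^{\gamma-1/2}\in L^2 .$$

We use the definition of [1]. A **weak solution** on $[0,T]$ has

$$0\le\rho\in C_w([0,T];L^\gamma)\cap L^\infty(0,T;L^1\cap L^\infty),\qquad \sqrt\rho\,u,\ \partial_x\rho^{\gamma-1/2}\in L^\infty(0,T;L^2).$$

It solves the continuity equation with $\rho(0)=\rho_0$, and for all $\psi\in C_c^\infty([0,T)\times\mathbb R)$,

$$\int\rho_0u_0\psi(0)+\iint\big[\rho u(\psi_t+u\psi_x)+\gamma u\,\partial_x(\rho^\gamma\psi_x)\big]=\iint\rho\,\mathfrak f\,\psi, \tag{1.2}$$

where $\mathfrak f=\xi+W'*\rho-[\phi*,u]\rho+\tau u$. No energy inequality is required.

Write $\bar x=\int x\rho$ and $\bar u=\int\rho u$, let $d_2$ be the quadratic Wasserstein distance, and set

$$\mathcal I(t)=\int\rho|u-\bar u|^2\,dx+\int\rho\,|\xi+W'*\rho|^2\,dx .$$

The second term is $\int\rho|\partial_x\delta\mathcal F(\rho)|^2$ in the notation of [1]. The *size* of the data is $\int\rho_0(x^2+u_0^2+\xi_0^2)$. Statements at every time refer to the representative fixed in Section 3.

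### 1.3. New results

**Theorem 1 (well-posedness).** *For every $\rho_0\in\mathcal R_2$ and $u_0\in L^2(\rho_0)$ there is a global weak solution. It is the only weak solution on any interval $[0,T]$, and it satisfies the Lipschitz stability estimate (4.2). If $W$ is bounded below, then for all $\tau\ge0$ and $\phi\ge0$,*

$$\sup_{t\ge0}\Big(\|\rho\|_\infty+\int\rho\,\big(u^2+\xi^2+|W'*\rho|^2\big)\,dx\Big)\le C, \tag{1.3}$$

*where $C$ depends on the data only through a bound on their size.*

**Theorem 2 (relaxation).** *Let $W$ be bounded below.*

*(i) If $\tau>0$ or $\inf\phi>0$, then $\mathcal I(t)\to0$. Every tight sequence $\rho(t_n,\cdot+b_n)$ with $t_n\to\infty$ has a subsequence converging in $L^1\cap L^\infty$ to a steady state. Here a steady state is a density in $\mathcal R$ with $\partial_x\rho^\gamma+\rho\,W'*\rho=0$.*

*(ii) Suppose that $W(x)\to\infty$ as $|x|\to\infty$ and that one of the following holds:*

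- *(a) $\tau>0$;*
- *(b) $\phi>0$ a.e., with arbitrary decay at infinity;*
- *(c) $W'>0$ a.e. on $(0,\infty)$;*
- *(d) $W''\ge k$ on $(0,\infty)$ for some $k>0$.*

*Then every sequence $t_n\to\infty$ has a subsequence along which suitable translates $\rho(t_n,\cdot+b_n)$ converge in $L^1\cap L^\infty$ to a steady state.*

*(iii) If in (ii) also $\liminf_{x\to\infty}W'(x)/x>0$, then $\mathcal I(t)\to0$. One may take $b_n=\bar x(t_n)$, and the convergence also holds in $d_2$.*

**Theorem 3 (exponential relaxation).** *Suppose that $W''\ge k>0$ on $(0,\infty)$. The case $\tau=0$, $\phi=0$ is allowed. There is a unique steady state $\rho_*\in\mathcal R_2$ with centre of mass zero, and it has compact support. There is $\lambda=\lambda(\gamma,\tau,W,\phi)>0$ such that every weak solution satisfies*

$$\mathcal I(t)+d_2^2\big(\rho(t),\rho_*(\cdot-\bar x(t))\big)\le Ce^{-\lambda t}\,\mathcal I(0),$$

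$$\|\rho(t)-\rho_*(\cdot-\bar x(t))\|_{L^1\cap L^\infty}\le Ce^{-\lambda t/(8\gamma)} .$$

*The constant $C$ depends on the data only through a bound on their size.*

Theorem 3 covers the principal example $W=-|x|+x^2/2$ of [1]. Section 8 shows that conditions (a)–(d) cannot simply be dropped. Like [1], we rely on the relation between pressure and viscosity in (1.1). The rate $\lambda$ comes from a compactness argument and is not explicit.

**Method and credit.** We use the Bresch–Desjardins velocity $u+\xi$ [6] and quantile coordinates, as in [7, 8]. In these coordinates (1.1) is an inertial system with Hessian-driven damping. The reduction of such systems to first order is due to [9, 10]. Brenier [11] used a closely related Lagrangian structure for a periodic Navier–Stokes model. The use of a primitive of $\phi$ is standard in one-dimensional alignment theory; compare [12].

There are two main new steps. Proposition 6 shows that every Eulerian weak solution solves the first-order system. Lemma 7 shows that energy cannot persist in a vanishing amount of mass at the edge of the flock, where the viscosity degenerates.

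## 2. Mass coordinates

Let $H=L^2(0,1)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Put

$$\Delta f(m,m')=f(m)-f(m'),\qquad \ell(m)=\min(m,1-m),\qquad \sigma(m)=\operatorname{sgn}(m-\tfrac12).$$

We use Hardy's inequalities

$$\|q/\ell\|\le2\|q'\|\quad(q\in H_0^1),\qquad \|r-r(\tfrac12)\|\le2\|\ell r'\|\quad(r\in W^{1,1}_{\rm loc}).$$

For $q\in H_0^1(0,1)$ and nondecreasing $Y\in H$,

$$\langle q',Y\rangle=-\int_{(0,1)}q\,dY. \tag{2.1}$$

To see this, integrate by parts against a cutoff $\chi_\varepsilon\uparrow1$, compactly supported in $(0,1)$, with $|\chi_\varepsilon'|\le C\ell^{-1}1_{\{\ell<\varepsilon\}}$. The error $\int\chi_\varepsilon'qY$ tends to zero because $q/\ell$ and $Y$ lie in $H$. Then apply monotone convergence to $q^+$ and $q^-$.

For a probability density $\rho$, let $M(x)=\int_{-\infty}^x\rho$ and $X(m)=\inf\{x:M(x)\ge m\}$. The map $f\mapsto f\circ X$ is an isometry of $L^2(\rho)$ onto $H$, with inverse $g\mapsto g\circ M$. Also $d_2(\rho,\tilde\rho)=\|X-\tilde X\|$.

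For $\rho\in\mathcal R$, set $P=P(X)=\xi\circ X$ and $p(m)=\int_0^mP$. Integrating $\partial_x\rho^\gamma=\rho\xi$ gives

$$\rho^\gamma=p\circ M,\qquad p=\rho^\gamma\circ X\in H_0^1,\qquad \|\rho\|_\infty^\gamma\le\|P\| .$$

The set $\{p=0\}$ is null, and off this set $X$ is a local $C^1$ inverse of $M$. Hence

$$dX=p^{-1/\gamma}dm+dX^s,\qquad dX^s\ge0\text{ concentrated on }\{p=0\}. \tag{2.2}$$

For nondecreasing $X\in H$ with a.e. derivative $X'$, define

$$U(X)=\frac1{\gamma-1}\int_0^1(X')^{1-\gamma}dm,$$

and let $U=+\infty$ on the rest of $H$. This is the usual internal energy in quantile coordinates (see [13, §9.3]). It is finite exactly when the law of $X$ has a density $\rho\in L^\gamma$, and then it equals $\frac1{\gamma-1}\int\rho^\gamma$. It is convex and lower semicontinuous.

**Lemma 4.** *The domain of $\partial U$ consists of the quantile functions of densities in $\mathcal R_2$, and $\partial U(X)=\{P(X)\}$. With $\pi=p^{(\gamma-1)/(2\gamma)}$ and $c_\gamma=4\gamma/(\gamma-1)^2$,*

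$$\langle P_1-P_2,X_1-X_2\rangle\ge c_\gamma\|\pi_1-\pi_2\|^2. \tag{2.3}$$

*Proof.* Let $\rho\in\mathcal R_2$, and let $Y\in H$ be nondecreasing. Convexity, (2.2) and (2.1) give

$$U(Y)-U(X)\ge-\int p\,(Y'-X')\,dm\ge-\int p\,dY+\int p\,dX=\langle P,Y-X\rangle .$$

Conversely, let $\eta\in\partial U(X)$ and $\psi\in C_c^\infty(\mathbb R)$. Differentiating $U(X+\varepsilon\psi(X))$ at $\varepsilon=0$ gives $\langle\eta,\psi(X)\rangle=-\int\rho^\gamma\psi'$. Thus $\partial_x\rho^\gamma=\rho\,(\eta\circ M)$. The derivative of $(\rho^\gamma+\varepsilon)^{1-1/(2\gamma)}$ is bounded by $\sqrt\rho\,|\eta\circ M|\in L^2$. Letting $\varepsilon\to0$ shows that $\rho\in\mathcal R_2$, and then $\eta=P$.

By (2.1) and (2.2), the left side of (2.3) equals

$$\int(p_2-p_1)\big(p_1^{-1/\gamma}-p_2^{-1/\gamma}\big)dm+\int p_2\,dX_1^s+\int p_1\,dX_2^s .$$

The last two terms are nonnegative. For the first, use

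$$\int_a^b\gamma s^{-\gamma-1}ds\int_a^bds\ge\gamma\Big(\int_a^bs^{-(\gamma+1)/2}ds\Big)^2$$

with endpoints $p_i^{-1/\gamma}$. ∎

Let $\mathcal C_R=\{X\in H:X(m)-m/R\text{ is nondecreasing}\}$. This closed convex set corresponds to densities bounded by $R$. With $\Phi(x)=\int_0^x\phi$, define

$$F(X)=\int_0^1W'(\Delta X)\,dm',\qquad S(X)=\int_0^1\Phi(\Delta X)\,dm',$$

$$\mathcal W(X)=\tfrac12\iint W(\Delta X),\qquad \mathcal F=U+\mathcal W .$$

For a symmetric kernel $\kappa$, put $L_\kappa f=\int_0^1\kappa\,\Delta f\,dm'$. By Schur's test, its norm on $L^1$ and on $H$ is at most $2\sup_m\int|\kappa|\,dm'$. Moreover $\langle L_\kappa f,f\rangle=\frac12\iint\kappa|\Delta f|^2$. In particular, $\Lambda_X:=L_{\phi(\Delta X)}$ is self-adjoint and nonnegative, with norm at most $C(1+R)$ for $X\in\mathcal C_R$.

**Lemma 5.** *For $X,Y\in\mathcal C_R$ there is a symmetric kernel $\kappa$ such that*

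$$F(X)-F(Y)=L_\kappa(X-Y),\qquad \sup_m\int|\kappa|\,dm'\le C(1+R).$$

*Under (d) one can take $\kappa\ge k$. The same representation and upper bound hold for $S$. Along a Lipschitz curve in $\mathcal C_R$,*

$$\tfrac{d}{dt}S(X)=\Lambda_X\dot X,\qquad \tfrac d{dt}\mathcal W(X)=\langle F(X),\dot X\rangle .$$

*Proof.* Let $K=W'$ or $K=\Phi$, and set

$$\kappa=\frac{K(\Delta X)-K(\Delta Y)}{\Delta X-\Delta Y}.$$

Where the denominator vanishes, first give $\kappa$ the value $0$. The function $X_\theta=\theta X+(1-\theta)Y$ lies in $\mathcal C_R$; call its density $\rho_\theta$. If $K$ is smooth, then

$$\int|\kappa|\,dm'\le\int_0^1(|K'|*\rho_\theta)(X_\theta(m))\,d\theta\le C(1+R).$$

In general, mollify $K$ and use Fatou's lemma. This is legitimate because $\Delta X$ and $\Delta Y$ are strictly monotone in $m'$, so for a.e. $m'$ they avoid the countably many jumps of $K$.

Since $\Delta X$ and $\Delta Y$ have the same sign, (d) gives $\kappa\ge k$ where the denominator is nonzero. Elsewhere we may redefine $\kappa=k$.

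Fubini's theorem and the oddness of $W'$ give

$$\mathcal W(X)-\mathcal W(Y)=\int_0^1\langle F(X_\theta),X-Y\rangle\,d\theta, \tag{2.4}$$

which yields the chain rule for $\mathcal W$. The chain rule for $S$ is clear for mollifications $\phi_j$ of $\phi$. Its time-integrated form passes to the limit, because

$$\iint|\phi_j-\phi|(\Delta X)\,|\Delta\dot X|\le2\int|\dot X|\,\big(|\phi_j-\phi|*\rho\big)(X)\,dm$$

and $|\phi_j-\phi|*\rho\to0$ pointwise and boundedly. ∎

## 3. Every weak solution is Lagrangian

A **Lagrangian solution** is a pair of Lipschitz curves $X,w:[0,T]\to H$ such that, for a.e. $t$, $X(t)\in D(\partial U)$ and

$$\dot X=v:=w-P(X),\qquad \dot w=-P(X)-F(X)-A,\qquad A:=(\Lambda_X+\tau)v. \tag{3.1}$$

Then $P$ is essentially bounded in $H$. The graph of $\partial U$ is strongly–weakly closed, and $\partial U$ is single-valued. Therefore $X(t)\in D(\partial U)$ for every $t$, the curve $P$ is weakly continuous, and $p$ is continuous on $[0,T]\times[0,1]$. This defines $v$ at every time.

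**Proposition 6.** *The relations $v=u\circ X$ and $w=(u+\xi)\circ X$ give a bijection between weak solutions with data $(\rho_0,u_0)$ and Lagrangian solutions with data $\big(X_0,(u_0+\xi_0)\circ X_0\big)$.*

*Proof.* **Step 1: renormalization.** Suppose that $(\rho,u)$ has the regularity of a weak solution and solves the continuity equation. We claim that for $\zeta\in C_c^\infty([0,T)\times\mathbb R)$,

$$\int\rho_0^\gamma\zeta(0)+\iint\big[\rho^\gamma\zeta_t+\gamma\rho^\gamma u\,\zeta_x+(\gamma-1)\rho\xi u\,\zeta\big]=0. \tag{3.2}$$

Let the subscript $\varepsilon$ denote mollification in $x$. For $b\in C^2$ vanishing on $[0,\delta]$,

$$\int b(\rho_{0,\varepsilon})\zeta(0)+\iint\Big[b(\rho_\varepsilon)\zeta_t+(\rho u)_\varepsilon\big(b'(\rho_\varepsilon)\zeta_x+b''(\rho_\varepsilon)\partial_x\rho_\varepsilon\,\zeta\big)\Big]=0 .$$

The functions $\rho(t,\cdot)$ are uniformly equicontinuous. So for small $\varepsilon$ we have $\partial_x\rho_\varepsilon=(\partial_x\max(\rho,\delta/2))_\varepsilon$ on $\{\rho_\varepsilon\ge\delta\}$. Both $\partial_x\max(\rho,\delta/2)$ and $\rho u$ lie in $L^\infty_tL^2_x$, so we may let $\varepsilon\to0$.

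Now choose such functions $b$ with $0\le b''(r)\uparrow\gamma(\gamma-1)r^{\gamma-2}$. The last integrand is dominated by $C\rho|u\xi\zeta|\in L^1$, and (3.2) follows.

Take $\zeta=-\psi_x$ in (3.2) and integrate by parts:

$$\int\rho_0\xi_0\psi(0)+\iint\big[\rho\xi(\psi_t+u\psi_x)-\gamma u\,\partial_x(\rho^\gamma\psi_x)\big]=0 .$$

Thus (1.2) is equivalent to

$$\int\rho_0(u_0+\xi_0)\psi(0)+\iint\rho(u+\xi)(\psi_t+u\psi_x)=\iint\rho\,\mathfrak f\,\psi. \tag{3.3}$$

**Step 2: from Lagrangian to weak.** Lemma 4 and the boundedness of $v$ and $P$ give the required regularity. For a.e. $m$, the functions $X(\cdot,m)$ and $w(\cdot,m)$ are absolutely continuous. Differentiating $\int\psi(t,X)\,dm$ gives the continuity equation. Differentiating $\int w\,\psi(t,X)\,dm$ gives (3.3), since $\mathfrak f\circ X=P+F+A$.

**Step 3: from weak to Lagrangian.** Since $\rho u\in L^\infty_t(L^1_x\cap L^2_x)$, mass is conserved, $M$ is continuous, and

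$$M_x=\rho,\qquad M_t=-\rho u .$$

Let $\theta\in C_c^\infty(0,1)$ and $\Theta'=\theta$. Fubini's theorem and the chain rule give

$$
\begin{aligned}
\int_0^1(X(t)-X_0)\,\theta\,dm&=-\int\big[\Theta(M(t,x))-\Theta(M(0,x))\big]dx\\
&=\int_0^t\!\!\int\theta(M)\rho u\,dx\,ds=\int_0^t\langle u\circ X,\theta\rangle\,ds .
\end{aligned}
$$

Hence $X$ is Lipschitz with values in $H$, and $\dot X=u\circ X$. In particular, the second moments are bounded and $\mathfrak f\circ X\in L^\infty(0,T;H)$.

Now take $\psi=\chi(t)\theta(M(t,x))$ with $\chi\in C_c^\infty([0,T))$. This function is continuous and compactly supported, with $\psi_x\in L^\infty$ and $\psi_t\in L^2$. Since $\rho(u+\xi)\in L^2$ and $\rho(u+\xi)u,\ \rho\mathfrak f\in L^1$, mollification shows that $\psi$ is admissible in (3.3). As $M_t+uM_x=0$, we obtain

$$\chi(0)\langle w_0,\theta\rangle+\int\chi'\langle w,\theta\rangle\,dt=\int\chi\,\langle P+F+A,\theta\rangle\,dt .$$

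This is the second equation of (3.1), with its initial condition. ∎

## 4. Proof of Theorem 1

Put $B(X)=S(X)+(\tau-1)X$ and $y=w+B(X)$. By Lemma 5, system (3.1) is equivalent to

$$\dot X+\partial U(X)\ni y-B(X),\qquad \dot y=-y+B(X)-F(X). \tag{4.1}$$

**Uniqueness and stability.** Any two solutions on $[0,T]$ take values in a common $\mathcal C_R$. There $B$ and $F$ are Lipschitz, and $\partial U$ is monotone. Gronwall's lemma for $\|X-\tilde X\|^2+\|y-\tilde y\|^2$ gives

$$\|X(t)-\tilde X(t)\|+\|w(t)-\tilde w(t)\|\le C_Re^{C_Rt}\big(\|X_0-\tilde X_0\|+\|w_0-\tilde w_0\|\big). \tag{4.2}$$

By Proposition 6, weak solutions are unique.

**Local existence.** We use the following classical result [14, Proposition 3.3 and Theorem 3.17]. Let $\mathsf A$ be maximal monotone on a Hilbert space, let $\mathsf B$ be globally Lipschitz, and let $Z_0\in D(\mathsf A)$. Then $\dot Z+\mathsf AZ\ni\mathsf B(Z)$ has a unique global, locally Lipschitz solution starting from $Z_0$. Its right derivative exists at every time and satisfies the inclusion.

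Fix $R>\|\rho_0\|_\infty$, and let $\Pi$ be the projection of $H$ onto $\mathcal C_R$. Apply the result on $H\times H$ to (4.1), with $B$ and $F$ replaced by $B\circ\Pi$ and $F\circ\Pi$. As in Section 3, $p$ is continuous. So we have a Lagrangian solution up to the first time $T_R>0$ at which $\|\rho\|_\infty=R$.

**Energy inequality.** Let $E=\frac12\|v\|^2+\mathcal F(X)$. We claim that for all $0\le s<t<T_R$,

$$E(t)+\int_s^t\big(c_\gamma\|\dot\pi\|^2+\langle A,v\rangle\big)\le E(s). \tag{4.3}$$

For smooth positive solutions, $c_\gamma\|\dot\pi\|^2$ is the viscous dissipation $\int\gamma\rho^\gamma u_x^2$.

Write $D_\varepsilon f=(f(\cdot+\varepsilon)-f)/\varepsilon$. Pair the identity $\frac d{dt}D_\varepsilon X+D_\varepsilon P=D_\varepsilon w$ with $D_\varepsilon X$, and use (2.3):

$$\tfrac12\|D_\varepsilon X\|^2\Big|_s^t+c_\gamma\int_s^t\|D_\varepsilon\pi\|^2\le\int_s^t\langle D_\varepsilon w,D_\varepsilon X\rangle .$$

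As $\varepsilon\downarrow0$, $D_\varepsilon X\to v$ at every time, and the right side tends to $-\int_s^t\langle P+F+A,v\rangle$. Also $\frac d{dt}\mathcal F(X)=\langle P+F,v\rangle$, by Lemma 5 and the chain rule for convex functions [14, Lemma 3.3]. Weak lower semicontinuity gives (4.3).

**Global existence.** By (H), $|W|\le C(1+x^2)$ and $\|F\|\le C(1+\|X\|)$. So (4.3) and Gronwall's lemma bound $\|X\|$, $\|v\|$ and $\|F\|$ on bounded time intervals, independently of $R$. From $\dot w=-w+v-F-A$ and $\|\rho\|_\infty\le\|w-v\|^{1/\gamma}$ we get

$$\frac d{dt}\|w\|\le-\|w\|+\|F\|+C\Big(1+(\|w\|+\|v\|)^{1/\gamma}\Big)\|v\|. \tag{4.4}$$

Since $\gamma>1$, this bounds $\|w\|$, and hence $\|\rho\|_\infty$, independently of $R$. Thus $T_R\to\infty$ as $R\to\infty$.

**Uniform bounds.** Let $W$ be bounded below. From now on we add a constant so that $W\ge0$. By (H), $|W'(x)-W'(x')|\le C_0(1+|x-x'|)$, and therefore

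$$0\le W(x+h)\le W(x)+W'(x)h+C_0(|h|+h^2).$$

The choice $h=-W'(x)/(4C_0)$ gives

$$|W'|^2\le C(1+W). \tag{4.5}$$

Hence $\|v\|^2+\|F\|^2\le C(1+E(0))$ for all time. Now (4.4) bounds $\|w\|$ uniformly in time, and (1.3) follows. ∎

**Consequences used below.** If $\rho\le R$, then $p$ is a Lipschitz function of $\pi$, and $\|A\|^2\le C_R\langle A,v\rangle$. So (4.3) implies

$$\frac{\|p(t)-p(s)\|^2}{t-s}+\int_s^t\|A\|^2\le C_R\big(E(s)-E(t)\big). \tag{4.6}$$

The functions $P$, $F$ and $A$ have mean zero apart from the term $\tau v$. Thus $\dot{\bar x}=\bar u$ and $\dot{\bar u}=-\tau\bar u$, and $(X-\bar x,w-\bar u)$ again solves (3.1). It therefore suffices to study **centred** solutions, for which $\int X=\int v=0$. For these,

$$\mathcal I=\|v\|^2+\|g\|^2,\qquad g:=P+F .$$

## 5. Energy does not concentrate at the edge

The mechanism is as follows. The Bresch–Desjardins identity makes the excess pressure force small on some time interval. On that interval an energetic tail of small mass oscillates in the confining field, so it would have to pass through the bulk. The ordering of the particles forbids this.

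Let $X_*\in H$ be a centred steady state, so that $P_*+F_*=0$. Let $X_n$ be centred solutions with uniformly bounded densities, and let $\delta_n>0$. Put

$$h_n=\frac{X_n-X_*}{\delta_n},\quad Q_n=\frac{P_n-P_*}{\delta_n},\quad G_n=\frac{F_n-F_*}{\delta_n},\quad e_n=\frac{E_n-\mathcal F(X_*)}{\delta_n^2}.$$

Assume:

**(B)** $h_n$, $\dot h_n$ and $Q_n$ are bounded in $L^\infty(0,\infty;H)$, and $e_n(t)\to e$ for every $t$, where $e$ is a constant.

Then $G_n$ and $A_n/\delta_n$ are bounded too. By (4.6), $A_n/\delta_n\to0$ in $L^2(0,T;H)$ for every $T$. The functions $z_n=\dot h_n+Q_n$ satisfy

$$\dot z_n=-Q_n-G_n-A_n/\delta_n. \tag{5.1}$$

Let $J$ be a bounded interval, and let $\chi\in C^2(J)$ satisfy $\chi=\chi'=0$ at its endpoints. Testing (5.1) with $\chi$ gives

$$\int_J\big(\chi''h_n+(\chi-\chi')Q_n+\chi G_n\big)dt\to0\quad\text{in }H. \tag{5.2}$$

**Lemma 7.** *Assume (B). Suppose that for some $k>0$ and every $t\ge0$,*

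$$\|(\sigma h_n)^-\|\to0,\qquad\|(\sigma(G_n-kh_n))^-\|\to0,\qquad\liminf_n\langle Q_n,G_n\rangle\ge0. \tag{5.3}$$

*Then $e=0$.*

*Proof.* Let $f_n=(\mathcal F(X_n)-\mathcal F(X_*))/\delta_n^2$. Convexity of $U$, (2.4) and $P_*+F_*=0$ give

$$-C\|h_n\|^2\le f_n\le\langle Q_n,h_n\rangle+C\|h_n\|^2 .$$

Thus $|f_n|\le C\|h_n\|$. Since $\dot f_n=\langle Q_n+G_n,\dot h_n\rangle$, equation (5.1) yields

$$\frac d{dt}\Big(\tfrac12\|z_n\|^2+f_n\Big)=-\|Q_n\|^2-\langle Q_n,G_n\rangle-\langle z_n,A_n/\delta_n\rangle .$$

By Fatou's lemma, $\limsup_n\int_0^T\|Q_n\|^2\le C$, with $C$ independent of $T$.

Fix $\varepsilon\in(0,1)$ and let $T_0=2\pi/\sqrt k$. By the pigeonhole principle, there are an interval $J=[jT_0,(j+1)T_0]$, with $j$ an integer, and a subsequence such that $\int_J\|Q_n\|^2\le\varepsilon^2$. The constants below do not depend on $\varepsilon$ or $j$.

Along a further subsequence, $\langle h_n(t),h_n(s)\rangle$ converges uniformly on $J^2$ to a $C$-Lipschitz function $c(t,s)$. The first two conditions in (5.3) give

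$$c\ge0,\qquad\liminf_n\langle G_n(t)-kh_n(t),h_n(s)\rangle\ge0 .$$

Choose $\chi=1-\cos(\sqrt k\,t)$, so that $\chi\ge0$ and $\chi''+k\chi=k$. Pairing (5.2) with $h_n(s)$ gives

$$k\int_Jc(t,s)\,dt\le C\varepsilon .$$

Since $c$ is nonnegative and Lipschitz, $c\le C\sqrt\varepsilon$ on $J^2$. Hence $\limsup_n\sup_J\|h_n\|\le C\varepsilon^{1/4}$.

Finally, $z_n$ and $\dot z_n$ are bounded, so for large $n$,

$$\int_J\chi\|\dot h_n\|^2=-\int_J\Big\langle\frac{d}{dt}(\chi z_n),h_n\Big\rangle-\int_J\chi\langle Q_n,\dot h_n\rangle\le C\varepsilon^{1/4}.$$

As $e_n=\frac12\|\dot h_n\|^2+f_n$, we conclude that $|e|\,T_0\le C\varepsilon^{1/4}$. Let $\varepsilon\to0$. ∎

## 6. Proof of Theorem 2

**Lemma 8.** *Let $\rho_n\in\mathcal R_2$ converge narrowly to a probability measure, with $\|P_n\|$ and $\mathcal W(X_n)$ bounded. Then the limit has a density $\rho_*\in\mathcal R$, and $\rho_n\to\rho_*$ in $L^1\cap L^\infty$. Moreover $X_n\to X_*$ a.e., $p_n\to p_*$ uniformly, $P_n\rightharpoonup P_*$ in $H$, and $F_n\to F_*$ in $L^1$ and weakly in $H$.*

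*Proof.* The $M_n$ are equi-Lipschitz, so they converge uniformly to $M_*$. The quantile functions converge a.e. Along subsequences, $p_n\to p_*$ weakly in $H_0^1$ and uniformly. Then $\rho_n^\gamma=p_n\circ M_n\to p_*\circ M_*$ uniformly. This identifies $p_*$ and shows that $\rho_*\in\mathcal R$. Scheffé's lemma gives convergence in $L^1$.

The law of $\Delta X_*$ has no atoms, so $W'(\Delta X_n)\to W'(\Delta X_*)$ a.e. By (4.5), this sequence is bounded in $L^2((0,1)^2)$. The claims about $F_n$ follow. ∎

### Proof of (i)

Lemma 5 and (1.3) give $\|\dot F\|+\|A\|\le C\|v\|$. Since $v+g=w+F$,

$$\tfrac d{dt}(v+g)=-(v+g)+v-A+\dot F .$$

Hence, for every centred solution,

$$\|(v+g)(t)\|\le e^{-t}\|(v+g)(0)\|+C\int_0^te^{s-t}\|v(s)\|\,ds. \tag{6.1}$$

In case (i), $\langle A,v\rangle\ge(\tau+\inf\phi)\|v\|^2$, so $v\in L^2(0,\infty;H)$. By (6.1), the same holds for $g$. Then $\frac d{dt}\mathcal F=\langle g,v\rangle$ is integrable, and $\mathcal F(X(t))$ converges. Since $E$ also converges, $\|v\|$ has a limit, which must be zero. Now (6.1) gives $g\to0$, and Lemma 8 completes the proof. ∎

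### Proof of (ii) and (iii)

We prove a statement about sequences of solutions, which is needed again in Section 7.

**Proposition 9.** *Assume the hypotheses of (ii). Let $X_n$ be centred solutions with $\sup_{n,t}(E_n+\|P_n\|)<\infty$, such that $E_n(0)-E_n(T)\to0$ for every $T$. Then, along a subsequence, translates of $\rho_n(0)$ converge in $L^1\cap L^\infty$ to a steady state $\rho_*$. Under (d), $p_*\ge c\ell$ for some $c>0$.*

*Under the hypotheses of (iii), no translation is needed, and*

$$X_n(0)\to X_*\text{ in }H,\qquad v_n(0)\to0\text{ in }H,\qquad E_n(0)\to\mathcal F(X_*).$$

*Proof.* **Step 1: compactness.** Since $W\to\infty$, the laws of $\Delta X_n(t)$ are tight, uniformly in $n$ and $t$. They also have uniformly bounded densities. So for any measurable $\beta$ that is positive a.e. on $\mathbb R$,

$$\sup_{n,t}\big|\{(m,m'):\beta(\Delta X_n(t))<\eta\}\big|\to0\quad\text{as }\eta\to0. \tag{6.2}$$

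Let $b_n=X_n(0,\frac12)$. Then $|\{|X_n(0)-b_n|>L\}|\le2|\{|\Delta X_n(0)|>L\}|$, so $\rho_n(0,\cdot+b_n)$ is tight. In case (iii), $W\ge cx^2-C$, so $X_n$ is bounded in $H$ and we take $b_n=0$ instead. Pass to a narrowly convergent subsequence, and let $\rho_*$ be the limit given by Lemma 8.

Choose $T_n\to\infty$ so slowly that $T_n(E_n(0)-E_n(T_n))\to0$. By (4.6) and the $H_0^1$ bound,

$$\sup_{t\le T_n}\|p_n(t)-p_*\|_\infty\to0. \tag{6.3}$$

Since $w_n$ is bounded, averaging its equation over $[0,T_n]$ gives

$$\frac1{T_n}\int_0^{T_n}F_n\,dt\rightharpoonup-p_*'\quad\text{in }H. \tag{6.4}$$

**Step 2: the limit does not move.** We show that $\|X_n(t)-X_n(0)\|_{L^1}\to0$ for every $t$.

In case (a) this follows from (4.3).

In case (b), for every $\eta>0$,

$$\|v_n\|_{L^1}\le\iint|\Delta v_n|\le\Big(\frac2\eta\langle A_n,v_n\rangle\Big)^{1/2}+C\,|\{\phi(\Delta X_n)<\eta\}|^{1/2}.$$

Integrate in time, and use (4.3) and (6.2).

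In cases (c) and (d) we first show that $p_*>0$ on $(0,1)$. In case (c), oddness of $W'$ gives

$$-\int_0^{m_0}F_n\,dm=\iint_{m'<m_0<m}W'(\Delta X_n).$$

By (6.2) with $\beta=|W'|$, this is at least some $c(m_0)>0$, uniformly in $n$ and $t$. So (6.4) gives $p_*(m_0)>0$.

In case (d), $W'(x)-W'(0+)\operatorname{sgn}x-kx$ is nondecreasing on $\mathbb R$. With (2.2), this gives $\partial_mF_n\ge2W'(0+)+kp_n^{-1/\gamma}$ in distributions. By (6.3), (6.4) and Fatou's lemma,

$$p_*''\le-2W'(0+)-kp_*^{-1/\gamma}.$$

Thus $p_*\ge0$ is strictly concave near each of its zeros. So it has no interior zero, and $p_*\ge c\ell$.

In both cases, (2.2) and (6.3) show that $\partial_m(X_n(t)-X_n(0))\to0$ locally uniformly in $(0,1)$. The differences $X_n(t)-X_n(0)$ are bounded in $H$ and have mean zero. Hence they tend to zero in $L^1$.

**Step 3: the limit is steady.** By Step 2, Lemma 8 applies at every fixed time, with the same limit. Integrating the equation for $w_n$ over $[0,T]$ and letting $n\to\infty$ gives $T\|P_*+F_*\|\le C$. Since $T$ is arbitrary, $P_*+F_*=0$.

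**Step 4: convergence of the energy in case (iii).** Here $X_*\in H$ is centred, and $X_n(t)\rightharpoonup X_*$ in $H$. Take $\delta_n=1$ in Section 5, and pass to a subsequence along which $E_n(0)$ converges. Then (B) holds. We check (5.3).

Monotonicity and the bound in $H$ give $\sigma X_n\ge-C$. For some $k_1>0$ we have $W'(x)\ge k_1x-C(1+x^-)$ on $\mathbb R$. For $m>\frac12$ we also have $(\Delta X_n)^-\le C+|X_n(m')|$. Integrating in $m'$, and arguing symmetrically for $m<\frac12$, gives

$$\sigma(F_n-k_1X_n)\ge-C .$$

So the two negative parts in (5.3), with $k=k_1$, are dominated by a fixed function in $H$. They tend to zero in measure, and hence in $H$.

By Lemma 8 and (H),

$$\langle P_n,F_n\rangle=-\int\rho_n^\gamma\,W''*\rho_n\,dx\longrightarrow-\int\rho_*^\gamma\,W''*\rho_*\,dx=\langle P_*,F_*\rangle .$$

Together with the weak convergence of $P_n$ and $F_n$, this gives $\langle Q_n,G_n\rangle\to0$. Lemma 7 now shows that $E_n(0)\to\mathcal F(X_*)$.

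Choose $c>0$ such that $W-cx^2$ is bounded below. For centred $X$,

$$\mathcal W(X)-c\|X\|^2=\tfrac12\iint\big(W(\Delta X)-c|\Delta X|^2\big).$$

Fatou's lemma and $U(X_n(0))\to U(X_*)$ therefore give

$$\limsup_n\Big(\tfrac12\|v_n(0)\|^2+c\|X_n(0)\|^2-c\|X_*\|^2\Big)\le0 .$$

Since $X_n(0)\rightharpoonup X_*$, both strong convergences follow. ∎

To finish the proof of Theorem 2, apply Proposition 9 to $X_n=X(t_n+\cdot)$. Its hypotheses hold by (1.3) and because $E$ is nonincreasing and bounded below. This proves (ii). In case (iii), the sequence $t_n$ is arbitrary, so $v(t)\to0$. Then (6.1) gives $g(t)\to0$. ∎

## 7. Proof of Theorem 3

Condition (d) implies the hypotheses of Theorem 2(iii). So Proposition 9 provides a centred steady state $X_*\in H$ with $p_*\ge c\ell$. Since $X_*'=p_*^{-1/\gamma}$ is integrable, $\rho_*$ is supported on a compact interval $[x_-,x_+]$, where $x_-=X_*(0+)$ and $x_+=X_*(1-)$.

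By Lemmas 4 and 5 and (2.4), all centred $X,Y\in D(\partial U)$ satisfy

$$\mathcal F(Y)\ge\mathcal F(X)+\langle g(X),Y-X\rangle+\tfrac k2\|Y-X\|^2 .$$

Hence $X_*$ is unique, and

$$\tfrac k2\|X-X_*\|^2\le\mathcal F(X)-\mathcal F(X_*)\le\tfrac1{2k}\|g\|^2. \tag{7.1}$$

### Step 1: a Lyapunov function

Let $\mathcal S_N$ be the set of centred solutions with $\sup_t(E+\|P\|)\le N$. It is invariant under forward time shifts. By Theorem 1, every centred solution lies in some $\mathcal S_N$, with $N$ controlled by the size of its data. In Steps 1–3, constants may depend on $N$.

Put $\mathcal H=E-\mathcal F(X_*)$ and $Z=w-P_*=v+g-(F-F_*)$. Then

$$\dot Z=-Z+v-(F-F_*)-A .$$

By Lemma 5 and (7.1), $\frac d{dt}\|Z\|^2\le-\|Z\|^2+C_1\mathcal H$. Define

$$\mathcal N=\max\Big\{\mathcal H,\ \frac{\|Z\|^2}{4C_1}\Big\}.$$

Again by Lemma 5 and (7.1), $C^{-1}\mathcal I\le\mathcal N\le C\mathcal I$. Since $\mathcal H$ is nonincreasing,

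$$\frac{\|Z(t)\|^2}{4C_1}\le\Big(\frac14+\frac34e^{s-t}\Big)\mathcal N(s)\qquad(s\le t). \tag{7.2}$$

So $\mathcal N$ is nonincreasing.

**Claim.** *There is an integer $n\ge2$ such that $\mathcal N(n)\le(1-\frac1n)\mathcal N(0)$ for every solution in $\mathcal S_N$.*

Suppose not. Choose a violating solution $X_n$ for each $n$, and put $\delta_n^2=\mathcal N_n(0)>0$. By (7.2), $\|Z_n(n)\|^2/(4C_1)\le\frac12\delta_n^2$. Therefore

$$(1-\tfrac1n)\delta_n^2<\mathcal H_n(n)\le\mathcal H_n(0)\le\delta_n^2. \tag{7.3}$$

The $\delta_n$ are bounded, so Proposition 9 applies. Since $X_*$ is unique, $\mathcal H_n(0)\to0$ along a subsequence, and hence $\delta_n\to0$.

In the notation of Section 5, condition (B) holds with $e=1$. We shall verify (5.3), which contradicts Lemma 7.

### Step 2: the rescaled perturbation vanishes in the interior

Let $q_n=(p_n-p_*)/\delta_n$, so that $q_n'=Q_n$. These functions are bounded in $H_0^1$. By (4.6) and (7.3), $\|q_n(t)-q_n(0)\|^2\le Ct/n$ for $t\le n$. So along a subsequence, for every $t$, we have $q_n(t)\to q$ uniformly and weakly in $H_0^1$, with $q$ independent of $t$.

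Since $p_*>0$ on $(0,1)$, (2.2) gives

$$\partial_mh_n(t)\to-\tfrac1\gamma p_*^{-1-1/\gamma}q\quad\text{locally uniformly}.$$

The $h_n(t)$ are bounded in $H$ and have mean zero. Hence $h_n(t)\to h$ locally uniformly, in $L^1$, and weakly in $H$. Here $h\in H$ is the mean-zero primitive of the limit above, so it is independent of $t$. The cutoff argument used for (2.1) shows that

$$\langle q',h\rangle=\tfrac1\gamma\int p_*^{-1-1/\gamma}q^2\,dm\ge0 .$$

By Lemma 5, $G_n=L_{\kappa_n}h_n$ with $\kappa_n\ge k$. The sequence $L_{\kappa_n}(h_n-h)$ is bounded in $H$ and tends to zero in $L^1$. So it tends to zero weakly in $H$, and

$$\liminf_n\langle G_n(t),h\rangle=\liminf_n\langle L_{\kappa_n}h,h\rangle\ge k\|h\|^2 .$$

Pair (5.2) with $h$, taking $\chi\ge0$ and $\int\chi=1$. In the limit, $\langle q',h\rangle+k\|h\|^2\le0$. Thus $h=0$ and $q=0$.

### Step 3: the sign conditions at the edge

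Fix $t$. Write $h_n=a_n+r_n$, where

$$r_n(m)=h_n(\tfrac12)-\frac1{\delta_n}\int_{1/2}^m\big(p_*^{-1/\gamma}-p_n^{-1/\gamma}\big)^+dm' .$$

Then $a_n(\frac12)=0$, and by (2.2),

$$\delta_n\,da_n=\big(p_n^{-1/\gamma}-p_*^{-1/\gamma}\big)^+dm+dX_n^s .$$

So $a_n$ is nondecreasing, $\sigma a_n\ge0$, and $da_n$ is concentrated on $\{q_n\le0\}$.

Convexity of $s\mapsto s^{-1/\gamma}$ and the bound $p_*\ge c\ell$ give $|r_n'|\le C\ell^{-1-1/\gamma}|q_n|$. By the inequalities of Hardy and Hölder, and because $\gamma>1$,

$$\|r_n\|\le|h_n(\tfrac12)|+C\|\ell^{-1/\gamma}q_n\|\le|h_n(\tfrac12)|+C\|q_n/\ell\|^{1/\gamma}\|q_n\|^{1-1/\gamma}\to0 .$$

This proves the first condition in (5.3). It also shows that $a_n$ is bounded in $H$ and tends to zero in $L^2_{\rm loc}(0,1)$.

Let $V=W*\rho_*$. Since $\rho_*\in C_c(\mathbb R)$, the function $V''=W''*\rho_*$ is bounded and has a bounded modulus of continuity $\omega$. By (d), $V''\ge k$ outside $(x_-,x_+)$. Define

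$$\Psi(a)=V'(x_\pm+a)-V'(x_\pm)\qquad\text{for }\pm a\ge0 .$$

Then $\Psi$ is Lipschitz, $\Psi(0)=0$ and $\Psi'\ge k$. We show that

$$G_n-\delta_n^{-1}\Psi(\delta_na_n)\to0\quad\text{in }H. \tag{7.4}$$

Integration by parts gives

$$\delta_nG_n=\big[V'(X_n)-V'(X_*)\big]+\big(W''*(M_n-M_*)\big)\circ X_n. \tag{7.5}$$

For the first term,

$$\delta_n^{-1}\big|V'(X_n)-V'(X_*)-\Psi(\delta_na_n)\big|\le C|r_n|+\omega\big(|X_*-x_{\sigma}|\big)\,|a_n| .$$

The coefficient of $|a_n|$ is bounded and tends to zero at both endpoints of $(0,1)$. So the right side tends to zero in $H$.

By (H) and the density bound, the $H$-norm of the second term in (7.5) is at most

$$C\|M_n-M_*\|_{L^2(\mathbb R)}+C\|M_n-M_*\|_{L^1(\mathbb R)} .$$

The $L^1$ norm equals $\delta_n\|h_n\|_{L^1}=o(\delta_n)$. Let $I_n(m)$ be the interval between $X_*(m)$ and $X_n(m)$. Fubini's theorem gives

$$\|M_n-M_*\|_{L^2}^2=2\int_0^1\!\int_{I_n(m)}|M_*(x)-m|\,dx\,dm\le\delta_n^2\int_0^1h_n^2\,\sup_{I_n(m)}\rho_*\,dm .$$

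Fix a small $\eta>0$. The part of the last integral over $\{\ell\ge\eta\}$ tends to zero by Step 2. If $\ell(m)<\eta$ and $n$ is large, monotonicity and interior convergence place $I_n(m)$ outside $(X_*(2\eta),X_*(1-2\eta))$. There $\rho_*^\gamma\le\sup_{\ell\le2\eta}p_*$, which tends to zero with $\eta$. Thus $\|M_n-M_*\|_{L^2}=o(\delta_n)$, and (7.4) follows.

Since $\sigma\big(\delta_n^{-1}\Psi(\delta_na_n)-ka_n\big)\ge0$, (7.4) gives the second condition in (5.3).

Finally, $d\Psi(\delta_na_n)$ is a nonnegative measure dominated by a multiple of $da_n$. So it is concentrated on $\{q_n\le0\}$, and (2.1) gives

$$\langle Q_n,\Psi(\delta_na_n)\rangle=-\int q_n\,d\Psi(\delta_na_n)\ge0 .$$

With (7.4), this is the third condition in (5.3). Lemma 7 gives $e=0$, a contradiction. The Claim is proved.

### Step 4: conclusion

Iterating the Claim gives $\mathcal I(t)\le C_Ne^{-\lambda_Nt}\mathcal I(0)$ on $\mathcal S_N$, with $\lambda_N>0$. In particular, $\mathcal I(t)\le1$ after a time depending only on $N$.

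By (7.1) and $\|F\|\le C(1+\|X\|)$, the inequality $\mathcal I\le1$ implies $E+\|P\|\le N_0$, where $N_0$ depends only on $\gamma$ and $W$. So after that time the solution lies in $\mathcal S_{N_0}$. We may therefore take $\lambda=\lambda_{N_0}$ for all solutions, at the cost of enlarging $C_N$. The bound on $d_2$ follows from (7.1).

Since $M-M_*$ is uniformly Lipschitz, $\|M-M_*\|_\infty^2\le C\|M-M_*\|_{L^1}\le C\|X-X_*\|$. Hence

$$\|\rho-\rho_*\|_\infty^\gamma\le\|p\circ M-p_*\circ M_*\|_\infty\le\|P-P_*\|+\|P_*\|\,\|M-M_*\|_\infty^{1/2}\le C\mathcal I^{1/8}.$$

The two densities have equal mass, so

$$\|\rho-\rho_*\|_{L^1}=2\int(\rho_*-\rho)^+\le2(x_+-x_-)\|\rho-\rho_*\|_\infty .$$

This completes the proof. ∎

## 8. On the hypotheses

**Confinement alone does not force relaxation.** Let

$$\varrho(y)=\Big(\frac{\gamma-1}{2\gamma}(L^2-y^2)\Big)_+^{1/(\gamma-1)},$$

with $L$ chosen so that $\int\varrho=\frac12$. Let $W$ be smooth and even, equal to $x^2/2$ for $|x|\le2L$ and to $(|x|-8L)^2/2$ for $|x|\ge4L$. Let $\tau=0$ and $\operatorname{supp}\phi\subset[-4L,4L]$. With $c(t)=4L+L\sin t$, put

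$$\rho=\varrho(x-c)+\varrho(x+c),\qquad u=\pm\dot c\ \text{ on the cluster centred at }\pm c .$$

The viscous and alignment forces vanish. At $x=c+y$ with $|y|<L$, we have $\xi=-y$ and $W'*\rho=y+c-4L$. The momentum equation reduces to $\ddot c=4L-c$, which holds. This solution is periodic and nonstationary, although $W$ is quadratically confining. So some condition such as (a)–(d) is needed in Theorem 2.

**The mean velocity must be subtracted.** If $\tau=0$, then $\bar u$ is conserved and $\int\rho u^2\ge\bar u^2$. The conclusion $\int\rho u^2\to0$ of [1, Theorem 2.5] therefore requires zero total momentum in this case.

**Bounded potentials need not give tightness.** The potential $W=e^{-|x|}$ is bounded and Lipschitz, and it is admissible in [1]. A steady probability density would satisfy

$$\rho^\gamma(x)=\iint_{y<x<y'}W'(y'-y)\rho(y)\rho(y')\,dy\,dy'\le0,$$

which is impossible. So the $L^1$ convergence stated in [1, Theorem 2.5] needs a further hypothesis, such as the tightness in Theorem 2(i) or the confinement in Theorem 2(ii).
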